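# ON THE ACCURACY AND RANGE OF VALIDITY OF THE TWO-WAVE MAXWELL–BLOCH EQUATIONS FOR A RESONANT BRAGG GRATING

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Coherent pulse propagation in a Bragg array of thin films of two-level atoms is studied without the long-wave, slowly varying envelope or rotating-wave approximations. The solution is expanded to all orders in the ratio $\varepsilon$ of the optical period to the cooperative time, and the remainder is bounded. Mantsyzov's two-wave equations are the leading term and have error $O(\varepsilon)$. Corrected two-wave equations with error $O(\varepsilon^2)$ are derived, and in general no two-wave model can be more accurate. At exact resonance the gap $2\pi$ pulse acquires an explicit chirp. The chirped pulse is proved to travel through the discrete grating over $\varepsilon^{-\alpha}$ pulse widths for every $\alpha<1/2$.

## 1 Introduction

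A periodic array of thin resonant films in a linear dielectric is known as a *resonant Bragg grating*, or *resonantly absorbing Bragg reflector* (RABR). Mantsyzov and Kuz'min described it by two-wave Maxwell–Bloch equations and found a $2\pi$ pulse that propagates inside the gap [1]. Inhomogeneous broadening was included in [2], and an additional index grating in [3, 4]. The same equations have the oscillating pulse called the optical zoomeron [5].

Maimistov [6] obtained exact recurrence relations for the array and reduced them to the two-wave equations by successive approximations. The method was applied to plasmonic films in [7]. These derivations are formal: they give neither the error nor the time for which it remains small. The unreduced equations for layered resonant media have been studied numerically [8].

Error estimates exist for other models. Coupled-mode equations have been justified, on their natural time scale, for weakly nonlinear periodic media [9, 10]. Long-lived travelling pulses of a periodic wave equation were constructed in the nonlinear Schrödinger regime [11]. High-frequency asymptotics of the Maxwell–Bloch system have been justified for a continuous medium [12] and for a single cavity mode [13]. These results do not cover the RABR, where the medium is a sum of delta functions, the atoms are fully inverted by the pulse, and all odd harmonics are Bragg resonant. I know of no earlier error estimate for it.

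Here the derivation of [6] is replaced by an expansion with a proved remainder at every order (Theorem 1). This yields corrected two-wave equations whose order of accuracy is optimal (Theorem 2). A general estimate of this kind holds only for times of order $\ln(1/\varepsilon)$. For the $2\pi$ pulse we extend it to a power of $1/\varepsilon$ (Theorem 3). The expansion uses the profile method of nonlinear geometric optics [12]. Combining a high-order approximation with a bound on the linearized flow is also a known device [14].

## 2 Retarded-field approach

Let the films lie at $x_n=na$, $n\in\mathbb Z$, in a nondispersive dielectric of permittivity $\varepsilon_d$, and let the light be normally incident. We measure time, length and field in the units

$$t_0=\left(\frac{\varepsilon_d\hbar}{4\pi\omega_a n_{at}d_{12}^2}\right)^{1/2},\qquad \frac{ct_0}{\sqrt{\varepsilon_d}},\qquad \frac{\hbar}{2d_{12}t_0}.$$

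Here $\omega_a$ is the mean transition frequency, $d_{12}$ the dipole moment, and $n_{at}$ the atomic density averaged over a period. For a fixed Bragg order $m$, the Bragg frequency is $\omega=m\pi/a$. The small parameter is $\varepsilon=1/\omega$, so that $a=m\pi\varepsilon$; we assume $a\le1$.

An atom has transition frequency $\omega+\Delta$. Brackets $\langle\cdot\rangle$ denote the average over a fixed distribution of $\Delta$ on a bounded interval, which includes the transition frequency as a weight.

Split the real field into right- and left-moving parts, $E=u_++u_-$, and put $D_\pm=\partial_t\pm\partial_x$. Let $z=-2i\rho_{12}$, and let $w$ be the ground-state population minus the excited one. The unreduced Maxwell–Bloch equations are

$$D_\pm u_\pm=-a\sum_n\delta(x-x_n)\,\mathrm{Re}\langle z_n\rangle, \tag{1}$$

$$\partial_t z_n=-i(\omega+\Delta)z_n+w_nE(x_n,t),\qquad \partial_t w_n=-E(x_n,t)\,\mathrm{Re}\,z_n. \tag{2}$$

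Set $\sigma=(-1)^m$, $z_n=\sigma^nr_ne^{-i\omega t}$, $s_n=(r_n,w_n)$ and $F_n=\sigma^nE(x_n,t)e^{i\omega t}$. Then (2) becomes

$$\partial_t s_n=[\Gamma+\Lambda(F_n)]s_n,\qquad \Gamma s=(-i\Delta r,0),\quad \Lambda(F)s=(wF,-\mathrm{Re}\,rF^*). \tag{3}$$

Both operators are skew-symmetric for the norm $|s|^2=|r|^2+w^2$, and $\Lambda(F)$ has norm $|F|$.

Let $\tau_\pm=\omega(t\mp x)$, and write the initial field as $2\,\mathrm{Re}(A^0_\pm e^{\pm i\omega x})$. Integrating (1) along the characteristics gives $u_\pm=2\,\mathrm{Re}(\mathcal A_\pm e^{-i\tau_\pm})$, where

$$\mathcal A_\pm=A^0_\pm(x\mp t)-\frac a2\sum_{0<\pm(x-x_n)<t}\langle r_n\rangle(t-|x-x_n|). \tag{4}$$

Since $e^{i\omega a}=\sigma$, the field in a film is $F_n=\Phi_n+\Phi_n^*e^{2i\omega t}$, with

$$\Phi_n=A^0_+(x_n-t)+A^0_-(x_n+t)-\frac a2\sum_{|j|a<t}\langle r_{n+j}\rangle(t-|j|a). \tag{5}$$

These relations are exact. We take bounded, piecewise continuous initial fields and $|s_n(0)|\le2$; physical states have $|s_n|\le1$. Picard iteration gives a unique local solution. It is global because $|s_n|$ is conserved, so that (5) is bounded on bounded time intervals.

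Suppose $(\tilde u,\tilde s)$ satisfies (1) and (3) up to additive residuals, and let hats denote exact minus approximate quantities. Then $\hat u$ obeys the linear equation (1) with a residual, and

$$\partial_t\hat s_n=[\Gamma+\Lambda(\tilde F_n)]\hat s_n+\Lambda(\hat F_n)s_n+\text{residual}. \tag{6}$$

Let the residuals and initial errors be at most $\eta$, and let $y(t)$ be the supremum of $|\hat s|$ up to time $t$. By (5),

$$|\hat F_n|\le2\eta(1+t)+ay+2\int_0^ty\,dt'.$$

By skew-symmetry, $\partial_t|\hat s_n|\le2|\hat F_n|+\eta$. Gronwall's inequality and (4) give

$$\sup|\hat u_\pm|+\sup|\hat s_n|\le C\eta e^{4t}. \tag{7}$$

Throughout, constants are independent of $\varepsilon$.

## 3 Long-wave approximation of arbitrary order

Introduce profiles $U_\pm(x,t,\tau)$ and $S=(R,W)(x,t,\tau)$ that are trigonometric polynomials in $\tau$. The $U_\pm$ are real and contain odd harmonics only, while $S$ contains even harmonics only. Put $J=\mathrm{Re}(\langle R\rangle e^{-i\tau})$.

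Let $b_j(y)=B_j(\{y\})/j!$ be the periodic Bernoulli functions. They satisfy $b_1(y)=\{y\}-\frac12$, $b_1'=1-\sum_n\delta(y-n)$, and $b_j'=b_{j-1}$ for $j\ge2$. We take

$$\tilde u_\pm=\Big[U_\pm-\sum_{j=1}^N(-a)^jb_j(\pm x/a)D_\pm^{j-1}J\Big]_{\tau=\tau_\pm},\qquad \tilde s_n=S(x_n,t,\omega t). \tag{8}$$

Suppose that $D_\pm U_\pm=-J$ and $N\ge1$. Since $D_\pm\tau_\pm=0$, the derivative of the sum telescopes:

$$D_\pm\tilde u_\pm=-a\sum_n\delta(x-x_n)J-(-a)^Nb_N(\pm x/a)D_\pm^NJ.$$

At $x=x_n$, an odd harmonic evaluated at $\tau_\pm$ equals $\sigma^n$ times its value at $\omega t$. Hence (1) holds with a residual of order $\varepsilon^N$. The two terms with $j=1$ cancel in $\tilde u_++\tilde u_-$ at a film. Thus $\tilde F_n$ is the value of $\mathcal Ee^{i\tau}$ at $(x_n,t,\omega t)$, where

$$\mathcal E=U_++U_--\sum_{j=2}^N(-a)^jb_j(0)\big(D_+^{j-1}+D_-^{j-1}\big)J.$$

Now expand $U_\pm$, $S$, $J$ and $\mathcal E$ in powers of $\varepsilon$. Equating powers gives $\partial_\tau S_0=0$ and

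$$D_\pm U_{\pm,k}=-J_k,\qquad \partial_\tau S_{k+1}=(\Gamma-\partial_t)S_k+\sum_{j=0}^k\Lambda(\mathcal E_je^{i\tau})S_{k-j}. \tag{9}$$

The second equation is solvable exactly when its right side has zero mean in $\tau$.

For $k=0$, take $U_{\pm,0}=2\,\mathrm{Re}(e_\pm e^{-i\tau})$, $S_0=(r,w)$ and $f=e_++e_-$. We obtain

$$D_\pm e_\pm=-\tfrac12\langle r\rangle,\qquad r_t=-i\Delta r+wf,\qquad w_t=-\mathrm{Re}\,rf^*. \tag{10}$$

These are the two-wave equations of [1, 6], with the carrier at the Bragg frequency.

Suppose the orders below $k$ are known. Then (9) gives the oscillating part of $S_k$. That part determines the third and higher harmonics of $U_{\pm,k}$ by transport; we give these harmonics zero initial values. It remains to find the first harmonics $e_{\pm,k}$ and the mean $\bar S_k=(r_k,w_k)$. With $f_k=e_{+,k}+e_{-,k}$, they obey

$$D_\pm e_{\pm,k}=-\tfrac12\langle r_k\rangle+\dots,\qquad \partial_t\bar S_k=[\Gamma+\Lambda(f)]\bar S_k+\Lambda(f_k)S_0+\dots, \tag{11}$$

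where the dots are known sources. This is the linearization of (10), so the recursion never stops. We call (8), with the series cut after $\varepsilon^N$, the *approximation of order $N$*.

Let the initial data of (10) and (11) be independent of $\varepsilon$ and bounded together with all $x$-derivatives, uniformly in $\Delta$. Let $|S_0|\le1$. This bound is conserved, so $f$ grows at most linearly. By skew-symmetry, solutions of the homogeneous system (11) grow at most exponentially in the supremum norm.

The $x$-derivatives of each coefficient satisfy (11) with sources built from lower derivatives and lower orders. The $t$-derivatives follow from the equations. By induction, every coefficient exists globally, and each of its derivatives is bounded by $Ce^{Kt}$ for some $C$ and $K$.

The approximation of order $N+1$ therefore has residuals $O(\varepsilon^{N+1}e^{Kt})$. It differs from the approximation of order $N$ by a quantity of the same size. Applying (7) to it proves the following.

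**Theorem 1.** *Let $N\ge0$. Suppose the initial data of a solution of (1), (2) differ by at most $\eta$ from those of the approximation of order $N$. Then, for all $t\ge0$,*

$$\sup_x|u_\pm-\tilde u_\pm|+\sup_{n,\Delta}|s_n-\tilde s_n|\le C_N(\eta+\varepsilon^{N+1})e^{K_Nt}.$$

The case $N=0$ shows that the equations of [1, 6] have error $O(\varepsilon)$, with no smallness condition on the pulse area.

## 4 Corrected two-wave approximation

Since $\mathcal E_0e^{i\tau}=f+f^*e^{2i\tau}$, the oscillating part of $S_1$ is

$$\Lambda\Big(\frac{f^*e^{2i\tau}}{2i}\Big)S_0=\Big(\frac{wf^*e^{2i\tau}}{2i},\ \frac12\mathrm{Im}(rfe^{-2i\tau})\Big). \tag{12}$$

It contributes $\mathrm{Re}(\frac i2\langle w\rangle fe^{-i\tau})$ to $J_1$. Applying $\Lambda(f^*e^{2i\tau})$ to it and averaging over $\tau$ gives $(-\frac i4|f|^2r,0)$. These are the only sources in (11) for $k=1$. The orders zero and one are therefore the first two Taylor coefficients in $\varepsilon$ of the solution of

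$$
\begin{aligned}
D_\pm e_\pm&=-\frac12\Big\langle r+\frac{i\varepsilon}2wf\Big\rangle,\\
r_t&=-i\Big(\Delta+\frac\varepsilon4|f|^2\Big)r+wf,\qquad w_t=-\mathrm{Re}\,rf^*.
\end{aligned} \tag{13}
$$

The new term in the Bloch equation is the Bloch–Siegert shift [15]. The new term in the field equation is a nonresonant Bragg grating whose strength follows the population. With $s=(r,w)$, the physical quantities are recovered from

$$
\begin{aligned}
u_\pm&\approx2\,\mathrm{Re}\Big\{\Big[e_\pm+\frac a2b_1(\pm x/a)\langle r\rangle\Big]e^{-i\tau_\pm}\Big\},\\
s_n&\approx\Big[s+\varepsilon\Lambda\Big(\frac{f^*e^{2i\omega t}}{2i}\Big)s\Big]_{x=x_n}.
\end{aligned} \tag{14}
$$

System (13) conserves $|s|$, and its field equations are linear with bounded coefficients. Its solutions are thus global and, on bounded time intervals, depend smoothly on $\varepsilon$. Hence (14) differs from the approximation of order one by $O(\varepsilon^2)$, and Theorem 1 applies.

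At the next order, (9) and (12) show that $R_2$ contains the terms

$$\tfrac18rf^2e^{-2i\tau}+\tfrac1{16}(rf^2)^*e^{4i\tau}.$$

They generate a third harmonic $2\,\mathrm{Re}(h_\pm e^{-3i\tau})$ in $U_{\pm,2}$, with $D_\pm h_\pm=-\frac3{32}\langle r\rangle f^2$. The sum $h=h_++h_-$ satisfies

$$h_{tt}-h_{xx}=-\tfrac3{16}\,\partial_t\big(\langle r\rangle f^2\big).$$

If $\langle r\rangle f^2$ is not constant in time on $(0,T)$, then $h\not\equiv0$. There are then a point $x_*$ and a smooth function $\lambda$, compactly supported in $(0,T)$, with $\int\lambda(t)h(x_*,t)\,dt\ne0$.

Start the exact solution from the approximation of order two, and take the film nearest to $x_*$. Theorem 1 and integration by parts give

$$\int\lambda e^{3i\omega t}\sigma^nE(x_n,t)\,dt=\varepsilon^2\int\lambda h(x_*,t)\,dt+O(\varepsilon^3).$$

For a field $\mathrm{Re}(G(t)e^{-i\omega t})$ with $G$ bounded in $C^3$ uniformly in $\varepsilon$, the same integral is $O(\varepsilon^3)$. We have proved both parts of the next statement.

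**Theorem 2.** *Fix $T$, and take initial data for (13) as in Section 3.*

*(a) An exact solution that agrees with (14) up to $O(\varepsilon^2)$ at $t=0$ agrees with it up to $O(\varepsilon^2)$, uniformly in space, for $0\le t\le T$.*

*(b) Suppose $\langle r\rangle f^2$, computed from (10), is not constant in time on $(0,T)$. Then for small $\varepsilon$ there is such an exact solution whose field at some film differs by at least $c\varepsilon^2$, in the supremum norm on $[0,T]$, from every field $\mathrm{Re}(Ge^{-i\omega t})$ with $G$ uniformly bounded in $C^3$.*

So no model with two smooth envelopes can improve on the order of accuracy of (13). A similar role of the higher Bragg resonances in Kerr gratings was pointed out in [16].

## 5 Linear response near the $2\pi$ pulse

From now on the line is sharp and $\Delta=0$. Fix $0<v<1$ and put

$$\kappa=\frac v{\sqrt{1-v^2}},\qquad \xi=\kappa(t-x/v),\qquad \theta=4\arctan e^\xi.$$

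The gap $2\pi$ pulse [1] is the following solution of (10):

$$f=\theta_t=2\kappa\,\mathrm{sech}\,\xi,\qquad e_\pm=\tfrac12(1\pm1/v)f,\qquad S_0=(\sin\theta,\cos\theta). \tag{15}$$

We seek a travelling first correction with $e_{\pm,1}=\frac12(1\pm1/v)f_1$, $w_1=0$, and imaginary $f_1$ and $r_1$. Equations (11) reduce to

$$\partial_tf_1=\kappa^2\big(r_1+\tfrac i2wf\big),\qquad \partial_tr_1=wf_1-\tfrac i4f^2r.$$

Using $r=-2\,\mathrm{sech}\,\xi\tanh\xi$ and $w=1-2\,\mathrm{sech}^2\xi$, one checks that they are solved by

$$
\begin{aligned}
f_1&=i\kappa^2\big(\tfrac12\xi-2\tanh\xi\big)\,\mathrm{sech}\,\xi,\\
r_1&=i\kappa\big(\tfrac32-2\,\mathrm{sech}^2\xi-\tfrac12\xi\tanh\xi\big)\,\mathrm{sech}\,\xi.
\end{aligned} \tag{16}
$$

To this order the pulse keeps its shape and acquires the phase $\varepsilon\kappa(\xi/4-\tanh\xi)$. For the related chirp in a homogeneous medium see [17]. By the *chirped pulse* we mean (14) evaluated on (15) plus $\varepsilon$ times (16).

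To control the higher orders we need the propagator $\mathcal U(t,t')$ of the homogeneous system (11) about (15). We shall show that, in every Sobolev space $H^l$ with integer $l\ge0$,

$$\|\mathcal U(t,t')\|\le C_l(1+|t-t'|). \tag{17}$$

Write the sum and difference of the two field perturbations as $f_R+if_I$ and $g_R+ig_I$. Write the perturbation of the Bloch vector as $\varphi(\cos\theta,-\sin\theta)+\nu S_0+(i\psi,0)$. The system splits into two:

$$\partial_tf_R+\partial_xg_R=-\varphi\cos\theta-\nu\sin\theta,\quad \partial_tg_R+\partial_xf_R=0,\quad \varphi_t=f_R,\quad \nu_t=0, \tag{18}$$

$$\partial_tf_I+\partial_xg_I=-\psi,\qquad \partial_tg_I+\partial_xf_I=0,\qquad \psi_t=f_I\cos\theta. \tag{19}$$

For $\nu=0$, the integral $\int(f_Rf_I+g_Rg_I+\varphi\psi)\,dx$ is conserved. The propagator of (19) is therefore the adjoint of the backward propagator of (18) with $\nu=0$. For $l=0$ it is enough to bound (18) in both directions of time.

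Take $t'=0$ and data of unit $L^2$ norm. Below, $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2$. The function

$$\chi=(1-\partial_x^2)^{-1}(g_R+\varphi_x)$$

is independent of time and bounded in $H^1$. Put $p=\varphi+\chi_x$. Then $p_t=f_R$ and $p_x=\chi-g_R$, so it suffices to bound $p$ in $H^1$ and $p_t$ in $L^2$. With a dot denoting $\partial_t+v\partial_x$, system (18) gives

$$\ddot p-2v\dot p_x+Mp=q,\qquad q=(\cos\theta-1)\chi_x-\nu\sin\theta,$$

where $M=-\partial_\xi^2+1-2\,\mathrm{sech}^2\xi$ and $\|q\|\le C$.

This Pöschl–Teller operator is familiar from the stability theory of kinks [18]. Its kernel is spanned by $\theta_x$, and the rest of its spectrum is $[1,\infty)$. Write $p=\beta\theta_x+p^\perp$ with $p^\perp\perp\theta_x$. The identity

$$\frac d{dt}\big[\|\dot p\|^2+(p,Mp)\big]=2(q,\dot p)$$

gives $\|\dot p\|+\|p^\perp\|_{H^1}\le C(1+|t|)$.

It remains to bound $\beta$. For a function $\zeta$ of $x-vt$, let $I_\zeta=(\dot p-2vp_x,\zeta)$. Then $dI_\zeta/dt=(q,\zeta)-(p,M\zeta)$. For $\zeta=\theta_x$ the right side is a total derivative:

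$$(q,\theta_x)=\frac1v\frac d{dt}\int(\cos\theta-1)(\chi\theta_x-\nu)\,dx.$$

Hence $I_{\theta_x}$ is bounded. Since $\theta_{xx}\perp\theta_x$, we can choose $\zeta\in H^2$ with $M\zeta=\theta_{xx}$. For this choice,

$$\frac d{dt}\big[(p,\theta_x)-2vI_\zeta\big]=I_{\theta_x}-2v(q,\zeta)=O(1).$$

The bracket equals $\beta\,[\|\theta_x\|^2+4v^2(M\zeta,\zeta)]+O(1+|t|)$, and the coefficient of $\beta$ is a positive constant. Thus $|\beta|\le C(1+|t|)$, which proves (17) for $l=0$.

In the frame of the pulse, the generator $L$ of the linearized system is independent of time. It is a first-order operator with the nonzero characteristic speeds $1-v$, $-1-v$ and $-v$. The norm $\sum_{j\le l}\|L^j\cdot\|$ is therefore equivalent to the $H^l$ norm. Since $L$ commutes with the flow, (17) follows for every $l$.

Now continue the expansion from (15) and (16), with zero initial data in (11) for $k\ge2$. For any derivative $\partial^\gamma$ in $(x,t,\tau)$,

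$$\|\partial^\gamma(U_{\pm,k},S_k)\|\le C_{k,\gamma}(1+t)^{2k-2},\qquad k\ge1. \tag{20}$$

For $k=1$ this follows from (12) and (16). Suppose it holds below $k$. The oscillating part of $S_k$ and the sources in (11) are sums of terms, each with a square-integrable factor. Each term contains at most one coefficient of order between $1$ and $k-1$, or two whose orders sum to at most $k$; its other factors are bounded. These terms are thus $O((1+t)^{2k-4})$ in every $H^l$. Transport of the higher harmonics costs one power of $1+t$. Duhamel's formula with (17) costs two. This proves (20).

## 6 Long-time propagation in the discrete grating

We must transfer (17) to the lattice. Use the norm

$$\|(u,s)\|^2=\|u_+\|^2+\|u_-\|^2+a\sum_n|s_n|^2,$$

and identify a sequence with the step function that has these values on the cells $|x-x_n|<a/2$.

Let $(\hat u,\hat s)$ be the error of an approximation from Section 5. Let $P_+$ and $P_-$ project onto positive and negative wave numbers, and put

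$$Y=(A_+,A_-,\hat s),\qquad A_\pm=e^{i\tau_\pm}P_\pm\hat u_\pm.$$

Then $\hat u_\pm=2\,\mathrm{Re}(A_\pm e^{-i\tau_\pm})$, and $\|Y\|$ is equivalent to $\|(\hat u,\hat s)\|$. The wave numbers of $A_+$ lie above $-\omega$, and those of $A_-$ lie below $\omega$.

**Lemma.** *Let $0\le t_2-t_1\le1$ and $\varepsilon\le\mu\le1$. Suppose that on $[t_1,t_2]$ the residuals have norm at most $\varrho$ and*

$$\sup_n\Big(|s_n-S_0(x_n,t)|+|\tilde F_n-f(x_n,t)(1+e^{2i\omega t})|\Big)\le\mu. \tag{21}$$

*Then*

$$\|Y(t_2)-\mathcal U(t_2,t_1)Y(t_1)\|\le C(\mu\|Y(t_1)\|+\varrho).$$

*Proof.* We may take $t_1=0$. A shift of the origin only translates the pulse and multiplies the carrier by a constant phase. Regard $s_n$ and $\tilde F_n$ as given, so that the error equations are linear. Formulas (4) and (5) apply to the error, with $A^0_\pm=A_\pm(\cdot,0)$.

*Step 1: a priori bound.* Each point lies in at most $1+1/a$ unit intervals with an end at a film. Hence

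$$a\sum_n\int_0^1|A(x_n\mp t)|^2dt\le2\|A\|^2.$$

This bounds the free terms in (5) in $L^2(dx\,dt)$. By Minkowski's inequality it also bounds the contribution of the field residuals. The sum in (5) has norm at most $C\sup_{t'\le t}\|\hat s(t')\|$. Gronwall's inequality in (6), followed by (4), now gives

$$\sup_t\|Y\|+\int_0^{t_2}\big(\|\hat F\|+\|\hat s_t\|\big)dt\le C(\|Y(0)\|+\varrho).$$

By linearity we may therefore take $\varrho=0$ and $\|Y(0)\|=1$. Then the function $V(x)=|\hat s(x,0)|+\int_0^{t_2}|\hat s_t(x,t)|\,dt$ satisfies $\|V\|\le C$. In the rest of the proof, $O(\cdot)$ refers to the $L^2$ norm, uniformly in $t$.

*Step 2: the fields.* Define the continuum fields

$$G_\pm(x,t)=A^0_\pm(x\mp t)-\frac12\int_0^t\hat r(x\mp(t-t'),t')\,dt'.$$

Compare this integral with the sum in (4) cell by cell, treating the two end cells separately. We get

$$|\mathcal A_\pm-G_\pm|\le Ca\Big[V(x)+V(x\mp t)+\int_0^t|\hat r_t(x\mp(t-t'),t')|\,dt'\Big],$$

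so $\mathcal A_\pm-G_\pm=O(\varepsilon)$.

The map that sends $\mathcal A_\pm$ to $A_\pm$ is bounded. It is the identity on functions whose wave numbers lie in the half-line allowed for $A_\pm$, and the free term of $G_\pm$ is such a function. The $x$-derivative of the integral in $G_\pm$ equals

$$\pm\Big[\hat r(x,t)-\hat r(x\mp t,0)-\int_0^t\hat r_t(x\mp(t-t'),t')\,dt'\Big]=O(1).$$

The part of that integral outside the allowed half-line is therefore $O(1/\omega)$. Consequently

$$A_\pm-G_\pm=O(\varepsilon). \tag{22}$$

*Step 3: the field acting on the atoms.* We claim that

$$\int_0^t(\hat F-G_+-G_-)\,dt'=O(\varepsilon). \tag{23}$$

Recall that $\hat F_n=\hat\Phi_n+\hat\Phi_n^*e^{2i\omega t}$. First compare $\hat\Phi$ with $G_++G_-$.

The time integral of a free term has an $x$-derivative of norm at most $2\|A^0_\pm\|$. Replacing $x_n$ by $x$ in it thus costs $O(a)$.

The time integral of the sum in (5) is half the integral of $\hat r(y,t')$ over a staircase region. For $G_++G_-$ the corresponding region is the triangle $0<t'<t-|x-y|$. The upper boundaries differ by at most $a$. The difference is thus at most $a\int_{|y-x|\le2}V\,dy=O(\varepsilon)$.

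Next consider $\hat\Phi_n^*e^{2i\omega t}$. Integrating each term of its sum by parts gives the bound $C\varepsilon\int_{|y-x|\le2}V\,dy=O(\varepsilon)$.

Because $e^{2i\omega x_n}=1$, its free terms are the values at $y=x_n\mp t'$ of $e^{\mp2i\omega y}A^{0*}_\pm(y)$. Each of these two functions has wave numbers of modulus at least $\omega$. It therefore has a primitive $Q$ with $\|Q\|\le C\varepsilon$ and $\|Q'\|\le C$. The samples of $Q$ on any translate of the lattice have norm at most $\|Q\|+a\|Q'\|\le C\varepsilon$. This proves (23).

*Step 4: the atoms.* Integrate (6) in time. By (21) and Step 1, replacing $s_n$ by $S_0(x,t)$ and $\tilde F_n$ by $f(x,t)(1+e^{2i\omega t})$ costs $O(\mu)$. Integration by parts shows that $\int\Lambda(fe^{2i\omega t'})\hat s\,dt'=O(\varepsilon)$. A second integration by parts, using (23), replaces $\hat F$ by $G_++G_-$. Thus

$$\hat s(t)=\hat s(0)+\int_0^t\big[\Lambda(f)\hat s+\Lambda(G_++G_-)S_0\big]dt'+O(\mu).$$

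So $(G_+,G_-,\hat s)$ solves the integral form of the homogeneous system (11), with data $Y(0)$ and defect $O(\mu)$. Gronwall's inequality and (22) complete the proof. ∎

Now fix $\alpha<1/2$ and $T\le\varepsilon^{-\alpha}$. Let the exact initial data be at distance $\eta$ from the chirped pulse. We use the approximation of order $N$, with $N$ so large that $N(1-2\alpha)\ge3$. By (20) and Sobolev's inequality, it has the following properties on $[0,T]$:

- Its residuals have norm $\varrho\le C[\varepsilon(1+T)^2]^N\le C\varepsilon^3$.
- It differs from the chirped pulse by at most $C\varepsilon^2(1+t)^2$ in norm.
- Its profiles differ from those of order zero by at most $C\varepsilon$ pointwise.

In particular, $\|Y(0)\|\le C(\eta+\varepsilon^2)$.

As long as (21) holds, apply the Lemma on successive unit intervals and propagate each defect by (17). This gives, with some $C_1\ge1$,

$$\sup\|Y\|\le C_1(1+T)\|Y(0)\|+C_1(1+T)^2\big(\mu\sup\|Y\|+\varrho\big).$$

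Choose $\mu=[2C_1(1+T)^2]^{-1}$, which exceeds $\varepsilon$ when $\varepsilon$ is small. Then

$$\sup\|Y\|\le C(1+T)(\eta+\varepsilon^2). \tag{24}$$

Since $|\hat s_n|\le a^{-1/2}\|Y\|$, the left side of (21) is at most

$$C\varepsilon+C\varepsilon^{-1/2}(1+T)(\eta+\varepsilon^2).$$

This is less than $\mu/2$ if $\varepsilon$ is small and $\eta(1+T)^3\le c\,\varepsilon^{1/2}$ with a small constant $c$. The same bound holds at $t=0$. By continuity, (21) and (24) hold on all of $[0,T]$. We arrive at the long-time result.

**Theorem 3.** *Let $\Delta=0$, $0<v<1$ and $0<\alpha<1/2$. There are positive constants $c$, $C$, $\varepsilon_0$ with the following property. If $\varepsilon<\varepsilon_0$ and a solution of (1), (2) starts at distance $\eta$ from the chirped pulse, then its distance from that pulse at time $t$ is at most*

$$C\big[\eta(1+t)+\varepsilon^2(1+t)^2\big],$$

*provided that $0\le t\le\varepsilon^{-\alpha}$ and $\eta(1+t)^3\le c\,\varepsilon^{1/2}$.*

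For $\eta=O(\varepsilon^2)$ the last condition holds automatically when $\varepsilon$ is small. The pulse then covers a distance $v\varepsilon^{-\alpha}$ with error $o(\varepsilon)$. The uncorrected pulse (15) corresponds to $\eta=O(\varepsilon)$. It persists up to times of order $\varepsilon^{-1/6}$, with error $O(\varepsilon(1+t))$.

## 7 Conclusion

The two-wave equations of the resonant Bragg grating have been obtained as the first term of an expansion of the exact discrete problem, with an error bound at every order. Two additional terms, given in (13), reduce the error from $O(\varepsilon)$ to $O(\varepsilon^2)$. Third-harmonic generation prevents any further gain within a two-wave description. These results allow inhomogeneous broadening and arbitrary pulse area.

For a sharp line at exact resonance, perturbations of the $2\pi$ pulse grow at most linearly in the linearized two-wave system. As a result, the chirped pulse persists in the discrete grating for every time scale $\varepsilon^{-\alpha}$ with $\alpha<1/2$. The exponent $1/2$ is not claimed to be optimal, and nothing is proved about later times.

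The model assumes infinitely thin films, normal incidence, and no host dispersion, relaxation or local-field correction. Extending Theorem 3 to detuned pulses, or to the gratings of [3, 7], would require a bound like (17) for those pulses.

## References

1. B. I. Mantsyzov, R. N. Kuz'min, Sov. Phys. JETP **64**, 37 (1986).
2. B. I. Mantsyzov, Phys. Rev. A **51**, 4939 (1995).
3. A. E. Kozhekin, G. Kurizki, B. A. Malomed, Phys. Rev. Lett. **81**, 3647 (1998).
4. G. Kurizki, A. E. Kozhekin, T. Opatrný, B. A. Malomed, Prog. Opt. **42**, 93 (2001); arXiv:nlin/0007007.
5. B. I. Mantsyzov, JETP Lett. **82**, 253 (2005).
6. A. I. Maimistov, arXiv:nlin/0607012.
7. I. R. Gabitov, A. O. Korotkevich, A. I. Maimistov, J. B. McMahon, arXiv:nlin/0702035.
8. X.-T. Xie, M. A. Macovei, Phys. Rev. Lett. **104**, 073902 (2010); arXiv:1002.0439.
9. R. H. Goodman, M. I. Weinstein, P. J. Holmes, J. Nonlinear Sci. **11**, 123 (2001).
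10. G. Schneider, H. Uecker, Asymptot. Anal. **28**, 163 (2001); T. Dohnal, L. Helfmeier, arXiv:1602.04121.
11. T. Dohnal, D. E. Pelinovsky, G. Schneider, Nonlinearity **37**, 055005 (2024).
12. J.-L. Joly, G. Métivier, J. Rauch, J. Differential Equations **166**, 175 (2000).
13. A. I. Komech, E. A. Kopylova, arXiv:2603.17888.
14. E. Grenier, Comm. Pure Appl. Math. **53**, 1067 (2000).
15. F. Bloch, A. Siegert, Phys. Rev. **57**, 522 (1940).
16. G. Simpson, M. I. Weinstein, Multiscale Model. Simul. **9**, 955 (2011); D. E. Pelinovsky, G. Simpson, M. I. Weinstein, arXiv:1106.3672.
17. J. C. Eilbeck, J. D. Gibbon, P. J. Caudrey, R. K. Bullough, J. Phys. A **6**, 1337 (1973).
18. D. B. Henry, J. F. Perez, W. F. Wreszinski, Commun. Math. Phys. **85**, 351 (1982).
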